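\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[left=2.5cm,right=3.5cm]{geometry}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\shc}{\operatorname{shc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\jb}[1]{\langle #1\rangle}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Convergence of the Spin Matrix for the Scaled Periodic Ising Model
in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper concerns the accuracy with which the periodic Ising model is
described by the spin matrix of its continuum limit. Palmer and Hystad
\cite{PH} computed this matrix on the circle $[-L,L]$ below the critical
temperature, and obtained the product formula announced by Fonseca and
Zamolodchikov \cite{FZ}. Their calculation leaves aside the convergence of the
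lattice model. It sets the vacuum matrix element equal to 1 by convention, and
it treats the spin as an operator only between positive powers of the transfer
matrix. We remove these three restrictions for every real mass. We then go on
to a nonzero magnetic field, where the lattice model has not been solved, and
find the leading error of the scaling limit there.

Let $\delta$ be the lattice spacing, $\sigma_\delta$ and $\sigma$ the scaled
lattice spin and the continuum spin, $H$ the free continuum Hamiltonian, and
$P_\Lambda$ its spectral projection for $[0,\Lambda]$. Our basic estimate
(Theorem~\ref{th:compare}) is
\[
 \|P_\Lambda(\sigma_\delta-\sigma)P_\Lambda\|\le
 C(\delta\Lambda)^2\,\|P_\Lambda\sigma P_\Lambda\|\le C'\delta^2\Lambda^{17/8},
 \qquad 1\le\Lambda\le c/\delta .
\]
It holds for any number of particles and for energies up to a fixed fraction of
the lattice cutoff. We deduce that $H-\int h(x)\sigma(x)\,dx$ is self-adjoint
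for every real trigonometric polynomial $h$, of any size. Its eigenvalues $E_k$
can be approximated in two ways: by the levels $E_k^\delta$ of the lattice
transfer matrix in a field, and by the eigenvalues $E_k^{[\Lambda]}$ of the
finite matrix obtained by cutting off the product formula at energy $\Lambda$.
Theorems~\ref{th:trunc} and~\ref{th:main} give, for every $k$,
\begin{align*}
 E_k^{[\Lambda]}&=E_k+\frac{2^{15/4}\pi}{7\,\Gamma(1/8)^2}\,\Lambda^{-7/4}
   \int_{-L}^L h^2\,dx+o(\Lambda^{-7/4}),\\
 E_k^{\delta}&=E_k-\frac{\chi}{2}\,\delta^{7/4}\int_{-L}^L h^2\,dx+o(\delta^{7/4}).
\end{align*}
Here $\chi$ is a constant determined by the critical model on $\mathbf Z^2$. We
also obtain the spin matrix in the field with its leading truncation error, and
the convergence of spin correlations on the torus.

The finite lattice formula that we start from was conjectured by Bugrij and
Lisovyy \cite{BL} and proved in \cite{GIPST} and \cite{IL}. Its limit for a
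fixed pair of states is known \cite{BL}, and zero-field convergence results
based on it are in Hystad's thesis \cite{Hy}. At the critical temperature, Liu
\cite{Liu} finds the limit of the matrix elements of the quantum chain, the
preprint \cite{Mag} passes to the limit on the cylinder with Euclidean time
inserted on both sides of each spin, and Bayraktaroglu and Izyurov \cite{BI}
prove convergence on the torus. The critical model in a field was constructed as
a random distribution in \cite{CGN}. Truncation was introduced as a numerical
method for this model in \cite{YZ} and \cite{FZ}. The form of the truncation
error has been derived non-rigorously from the operator product expansion
\cite{GW,STW,HRR}, and a lattice correction quadratic in the field is part of
the usual scaling hypothesis \cite{CHPV}. To our knowledge the uniform estimate
is new, and neither asymptotic formula has been proved before.

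The method is to study the continuum theory at energy $\Lambda$ on a lattice of
spacing about $1/\Lambda$, where the spin is a bounded local operator. The
uniform estimate is what permits this.

We work with equal horizontal and vertical couplings $\beta$. Fix $L>0$ and
$m\in\mathbf R$. A row has $N$ sites, $\delta=2L/N$, and $\beta$ is determined by
\[
 2(\beta-\beta^*)=m\delta,\qquad \sh2\beta\,\sh2\beta^*=1 ,
\]
where $\sh$ and $\ch$ are the hyperbolic sine and cosine. Thus $m>0$ means
$T<T_c$. We always take $N$ sufficiently large, and the index $\delta=0$ refers
to the continuum. Constants $c,C>0$ may depend on $L$, $m$, the test functions
and the number of a level, but not on $\delta$ or $\Lambda$. We use two facts
about the model on $\mathbf Z^2$ at $\beta_c$. Its Gibbs state is unique, and its
two point function satisfies \cite{Wu,CIM}
\begin{equation}\label{wu}
 G(z)\sim\mathcal C^2|z|^{-1/4}\quad(|z|\to\infty),\qquad
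 \mathcal C=2^{5/48}e^{3\zeta'(-1)/2}.
\end{equation}

\section{Transfer matrix}

Let $s_j$ and $X_j$, $j\in\mathbf Z/N\mathbf Z$, be the spin and the spin flip in
the $j$th factor of $\mathcal H_\delta=(\mathbf C^2)^{\otimes N}$. Let $V$ be the
multiple of
\[
 V_1^{1/2}V_2V_1^{1/2},\qquad V_1=\exp\Bigl(\beta\sum_js_js_{j+1}\Bigr),\quad
 V_2=\exp\Bigl(\beta^*\sum_jX_j\Bigr),
\]
whose largest eigenvalue is 1. It is positive definite and has positive entries
in the spin basis. We write $V=e^{-K}$ and $K=\delta H_\delta$, so that
$H_\delta\ge0$.

Put $\Sigma_P=\frac\pi L\mathbf Z$, $\Sigma_A=\frac\pi L(\mathbf Z+\frac12)$,
$\Sigma=\Sigma_A\cup\Sigma_P$ and
$\Sigma_\delta=\Sigma\cap(-\pi/\delta,\pi/\delta]$. Let $\epsilon_p=1$ on
$\Sigma_A$ and $\epsilon_p=-1$ on $\Sigma_P$. The one particle energies are the
positive solutions of
\begin{equation}\label{disp}
 \sh^2\frac{\delta\omega_\delta(p)}2=\sh^2\frac{\delta m}2+\sin^2\frac{\delta p}2,
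 \qquad \omega_0(p)^2=m^2+p^2,
\end{equation}
except that we set $\omega_\delta(0)=\omega_0(0)=m$, with its sign. A
\emph{state} is a finite subset of even cardinality of $\Sigma_A$ or of
$\Sigma_P$. The two empty sets count as different states. Kaufman's
diagonalization \cite[Section 2]{IL} gives an orthonormal basis $e_a$ of
$\mathcal H_\delta$, indexed by the states $a\subset\Sigma_\delta$, with
$H_\delta e_a=\mathcal E_\delta(a)e_a$ and
\begin{equation}\label{energy}
 \mathcal E_\delta(a)=\sum_{p\in a}\omega_\delta(p)+
 \begin{cases}0&\text{in the sector }A,\\ \Delta_\delta&\text{in the sector }P,\end{cases}
 \qquad \Delta_\delta=\frac12\sum_{q\in\Sigma_\delta}\epsilon_q\omega_\delta(q).
\end{equation}
We regard $\mathcal H_\delta$ as a subspace of the Hilbert space $\mathcal H$
with an orthonormal basis $e_a$ indexed by all states. A \emph{coordinate
projection} is the projection on the span of a set of basis vectors.

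The formulas that we quote from \cite{IL} are stated there for $m>0$. With our
sign convention each $\delta\omega_\delta(p)$ is real analytic in
$\beta\in(0,\infty)$ at fixed $N$. The creation operators of \cite{IL} continue
analytically as well, that of the zero mode being constant, and hence so do the
vectors $e_a$. The formulas therefore hold for all real $m$.

We need to know that $K$ has short range. In terms of the Jordan--Wigner
generators $\mathsf p_j,\mathsf q_j$, the diagonal form of $V$ in \cite{IL} reads,
in each sector,
\[
 K=\text{const}+\frac i2\sum_\theta k(\theta)\,\mathsf p_{-\theta}\mathsf q_\theta
  =\text{const}+\frac i2\sum_{j}\sum_{r\in\mathbf Z}k_r\,\mathsf p_{j+r}\mathsf q_j .
\]
The constant is the same in both sectors, and $\mathsf p_j$ is extended
anti-periodically in $A$ and periodically in $P$. The symbol
$k(\theta)=\sum k_re^{-ir\theta}$ is a trigonometric polynomial times
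$\gamma/\sh\gamma$, where $\ch\gamma=\ch\delta m+1-\cos\theta$. Since
$\gamma/\sh\gamma$ is a holomorphic function of $\ch\gamma$ off $(-\infty,-1]$,
we have $|k_r|\le Ce^{-c|r|}$. For $|r|<N/2$ the two boundary conditions are
exactly those that make $i\mathsf p_{j+r}\mathsf q_j$ a product of Pauli matrices
on the arc from $j$ to $j+r$. So
\begin{equation}\label{local}
 K=\text{const}+\sum_{j,r}\Phi_{j,r},\qquad \|\Phi_{j,r}\|\le Ce^{-c|r|},
\end{equation}
where $\Phi_{j,r}$ is self-adjoint and acts on the sites within distance $|r|$ of
$j$. For such interactions the Lieb--Robinson bound \cite[Appendix A]{HK} says
that
\begin{equation}\label{LR}
 \|[e^{iyK}s_je^{-iyK},s_k]\|\le Ce^{C|y|-c\,d(j,k)},\qquad y\in\mathbf R,
\end{equation}
where $d$ is the distance on the ring.

\section{The spin matrix on the lattice}

For $x=j\delta$ and a $2L$-periodic trigonometric polynomial $f$ define
\[
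 \sigma_\delta(x)=\frac{s_j}{Z_\delta},\qquad
 Z_\delta=\mathcal C\,\delta^{1/8}(\sh2\beta)^{-1/4},\qquad
 \sigma_\delta(f)=\delta\sum_jf(j\delta)\sigma_\delta(j\delta).
\]
For $p,q\in\Sigma_\delta$ put
\[
 S_\delta(p,q)=\frac2\delta\sh\frac{\delta(\omega_\delta(p)+\omega_\delta(q))}2,
 \qquad
 \tau_\delta(p,q)=\frac{2\sin(\delta(p-q)/2)}{\delta\,S_\delta(p,q)}\quad(p\ne q).
\]
Since $\omega_\delta(p)>|m|$ for $p\neq0$, the function $S_\delta$ is positive
away from $(0,0)$. Let $\ell_\delta=\log S_\delta$ there, and
$\ell_\delta(0,0)=0$. The spin exchanges the two sectors. For $a\subset\Sigma_A$
and $b\subset\Sigma_P$, and with suitable phases of the basis vectors,
\cite[Theorem 6.1]{IL} is the formula
\begin{equation}\label{ff}
 \jb{e_a,\sigma_\delta(x)e_b}=e^{ix(\sum_bq-\sum_ap)}\,v_\delta
 \prod_{p\in a\cup b}w_\delta(p)\;
 \frac{\prod_{p<p'\in a}\tau_\delta(p,p')\prod_{q<q'\in b}\tau_\delta(q,q')}
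      {\prod_{p\in a,\,q\in b}\tau_\delta(p,q)},
\end{equation}
where $v_\delta,w_\delta>0$ are given by
\begin{align}
 w_\delta(p)^2&=\frac1L\exp\Bigl(\epsilon_p\sum_{q\in\Sigma_\delta}\epsilon_q
   \ell_\delta(p,q)-\ell_\delta(p,p)\Bigr),\label{leg}\\
 v_\delta&=\frac1{\mathcal C}\Bigl(\frac{(3+\ch\delta m)(1+\ch\delta m)}4\Bigr)^{1/16}
   \exp\Bigl(-\frac18\sum_{p,q\in\Sigma_\delta}\epsilon_p\epsilon_q
   \ell_\delta(p,q)\Bigr).\label{vac}
\end{align}
We have rearranged the published formula only by cancelling the factor
$S_\delta(0,0)=2\delta^{-1}\sh\delta m$. In $w_\delta(0)^2$ it occurs once in the
numerator and once in the denominator. In $v_\delta$ it combines with the
spontaneous magnetization $(1-s^{-4})^{1/8}$, $s=\sh2\beta$, through
\[
 \frac{s^2-s^{-2}}{2\sh\delta m}=\frac12\sqrt{(3+\ch\delta m)(1+\ch\delta m)} ,
\]
which follows from $s+s^{-1}=1+\ch\delta m$. In this form every factor is
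analytic through $m=0$.

\section{The continuum limit}

Write $\jb p=1+|p|$, $\mu=\delta m$, $\theta=\delta p$ and
$\xi=\delta\omega_0(p)$. With $\shc z=(\sh z)/z$, equation (\ref{disp}) becomes
\begin{equation}\label{Adef}
 \sh^2\frac{\delta\omega_\delta(p)}2=\frac{\xi^2}4\mathcal A,\qquad
 \mathcal A=\shc\frac{\mu+i\theta}2\,\shc\frac{\mu-i\theta}2 .
\end{equation}
The function $\mathcal A$ is entire in $\mu^2$ and $\theta^2=\xi^2-\mu^2$. So for
small $\delta\jb p$,
\begin{equation}\label{g}
 \delta\omega_\delta(p)=g(\xi):=2\operatorname{arsh}(\xi\mathcal A^{1/2}/2)
 =\xi\Bigl(1+\frac{\mu^2-\xi^2}{12}+\cdots\Bigr).
\end{equation}
Here $g$ is holomorphic in $(\xi,\mu)$ near the origin, odd in $\xi$ and even in
$\mu$. Since $g(\mu)=\mu$, (\ref{g}) is also correct for the zero mode.

The alternating sums in (\ref{energy}), (\ref{leg}) and (\ref{vac}) do not
converge term by term as $\delta\to0$. Introduce
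\[
 Df(q)=\tfrac14\bigl(2f(q)-f(q+\tfrac\pi{2L})-f(q-\tfrac\pi{2L})\bigr).
\]
This operator is symmetric and $D\epsilon=\epsilon$. If $f$ is extended with
period $2\pi/\delta$, it follows that
$\sum_{\Sigma_\delta}\epsilon f=\sum_{\Sigma_\delta}\epsilon D^3f$. We define the
continuum quantities by the formulas above with $\delta=0$, taking
\[
 S_0(p,q)=\omega_0(p)+\omega_0(q),\qquad \tau_0(p,q)=\frac{p-q}{S_0(p,q)},
\]
and reading each alternating sum as $\sum_\Sigma\epsilon D^3f$.

To estimate these sums, fix $c_1$ small and then $p_1$ large. Let $\Omega$ be the
union of $\Sigma\cap[-2p_1,2p_1]$ and the complex discs $|p-p_0|\le c_1|p_0|$
with real centers $p_1\le|p_0|\le\pi/\delta$. On such a disc
$\sin(\delta p/2)=\sin(\delta p_0/2)(1+O(c_1))$. Hence $\omega_\delta$ and
$\omega_0$ are holomorphic there, and within a factor $1+O(c_1)$ of their values
at the center. For $p,q\in\Omega$, not both zero, $S_\delta$ and $S_0$ thus lie
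in a narrow sector about the positive axis, with modulus comparable to
$\jb p+\jb q$. We obtain, on $\Omega$,
\[
 |\omega_\delta-\omega_0|\le C\delta^2\jb p^3,\qquad
 |\ell_\delta-\ell_0|\le C\delta^2(\jb p+\jb q)^2,\qquad
 |\ell_0|\le C\log(\jb p+\jb q).
\]
The first bound is (\ref{g}) when $\delta\jb p$ is small and is trivial
otherwise, and the second follows from it. By Cauchy's estimate, applying $D^3$
in a variable $q$ gains a factor $C\jb q^{-6}$. So the continuum sums converge
absolutely, their terms outside $\Sigma_\delta$ contribute $O(\delta^4)$, and
\begin{equation}\label{onebody}
 |\Delta_\delta-\Delta_0|+\Bigl|\log\frac{v_\delta}{v_0}\Bigr|\le C\delta^2,\qquad
 \Bigl|\log\frac{w_\delta(p)}{w_0(p)}\Bigr|\le C\delta^2\jb p^2\quad(p\in\Sigma_\delta).
\end{equation}

We write $H=H_0$ for the diagonal operator with entries $\mathcal E_0(a)$. It is
nonnegative because $H_\delta$ is. We write $\sigma(x)=\sigma_0(x)$ for the
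Hermitian matrix given by (\ref{ff}), and
$\sigma(f)=\sigma_0(f)=\int_{-L}^Lf(x)\sigma(x)\,dx$. From (\ref{disp}) and
(\ref{onebody}),
\begin{equation}\label{Ecomp}
 1+\mathcal E_\delta(a)\asymp1+\mathcal E_0(a)\asymp1+\sum_{p\in a}\jb p,\qquad
 |\mathcal E_\delta(a)-\mathcal E_0(a)|\le C\delta^2(1+\mathcal E_0(a))^3 .
\end{equation}
In particular $\Tr e^{-tH}<\infty$ for all $t>0$.

\begin{remark}
For $m>0$ the integral representations in \cite[(5) and (11)]{BL} identify the
limit of the sum over $q$ in (\ref{leg}) as
\[
 \frac1\pi\int_{-\infty}^\infty\frac{\omega_0(p)}{\omega_0(p)^2+u^2}
 \log\coth(L\omega_0(u))\,du .
\]
Also $\tau_0(m\sh s,m\sh t)=(e^s-e^t)/(e^s+e^t)$. So $\sigma$ is the matrix of
\cite{FZ}, and it is the matrix of \cite{PH} up to phases and the factor $v_0$.
\end{remark}

\section{Comparison up to the lattice cutoff}

Let $1\le\Lambda\le c_0/\delta$, with $c_0$ small, and consider states
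$a\subset\Sigma_A$ and $b\subset\Sigma_P$ with $\mathcal E_0\le\Lambda$. By
(\ref{Ecomp}) they satisfy $\sum\jb p\le C\Lambda$, so they belong to the
lattice. Let $e^{\Theta(a,b)}$ be the ratio of the lattice entry (\ref{ff}) to the
continuum entry. The number of such states grows faster than any power of
$\Lambda$, so a bound on each $\Theta(a,b)$ is not enough. We use the Schur
multiplier norm
\[
 \|\Theta\|_S=\inf\Bigl\{\sum_n\|f_n\|_\infty\|g_n\|_\infty:\
 \Theta(a,b)=\sum_nf_n(a)g_n(b)\Bigr\}.
\]
This norm is submultiplicative for the entrywise product. Entrywise
multiplication by $\Theta$ increases the operator norm of a matrix by a factor of
at most $\|\Theta\|_S$.

Put $y_p=(\delta p,\delta\omega_0(p))$. By (\ref{g}),
$\tau_\delta(p,q)/\tau_0(p,q)=\exp\Psi(y_p,y_q)$, where
\[
 \Psi\bigl((\theta,\xi),(\theta',\xi')\bigr)=
 \log\frac{\sin((\theta-\theta')/2)}{(\theta-\theta')/2}
 -\log\frac{\sh((g(\xi)+g(\xi'))/2)}{(\xi+\xi')/2}.
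\]
Because $g$ is odd, the second quotient has no singularity at $\xi+\xi'=0$. Hence
$\Psi$ is holomorphic and bounded in a polydisc of fixed radius $r_0$ in its four
variables and $\mu$. By (\ref{Adef}),
\[
 \Psi(y_p,0)=\log\frac{\sin(\theta/2)}{\theta/2}-\frac12\log\mathcal A .
\]
As a function of $(\theta,\mu)$ this is even in $\mu$ and vanishes at $\mu=0$. It
is therefore $O(\delta^2)$ uniformly in $p$, and so is $\Psi(0,0)=-\log g'(0)$.
Separate these terms from the Taylor series of the symmetric function $\Psi$. With
multi-indices $i,j$ this gives
\begin{equation}\label{Psi}
 \Psi(y_p,y_q)=\alpha(p)+\alpha(q)+\sum_{|i|,|j|\ge1}c_{ij}\,y_p^i\,y_q^j,\qquad
 |\alpha|\le C\delta^2,\quad|c_{ij}|\le Cr_0^{-|i|-|j|}.
\end{equation}

For our states $\#a\le C\Lambda$ and
$\sum_{p\in a}|y_p^i|\le(C\delta\Lambda)^{|i|}$. When (\ref{Psi}) is summed over
$p\in a$ and $q\in b$, each term becomes a function of $a$ times a function of
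$b$. If $c_0$ is small, the sum therefore has norm
$\|\cdot\|_S\le C(\delta\Lambda)^2$. The sums over pairs within $a$ or within $b$
depend on one state only, and they obey the same bound. By (\ref{onebody}) so do
the contributions of $v$ and $w$. Thus $\|\Theta\|_S\le C(\delta\Lambda)^2$, and
consequently
\[
 \|e^{\pm\Theta}-1\|_S\le C(\delta\Lambda)^2 .
\]

The same multiplier relates $\sigma_\delta(f)$ to $\sigma(f)$, because the
frequencies involved are less than $2\pi/\delta$ in absolute value and the Riemann
sum is then exact. For given $\Lambda$ we may also choose $\delta\asymp1/\Lambda$,
and then $\|\sigma_\delta(x)\|=Z_\delta^{-1}\le C\Lambda^{1/8}$. We have proved the
following.

\begin{theorem}\label{th:compare}
Let $m\in\mathbf R$. There is $c_0>0$ such that, for $1\le\Lambda\le c_0/\delta$
and all coordinate projections $Q,Q'\le P_\Lambda$,
\[
 \|Q(Y_\delta-Y_0)Q'\|\le C(\delta\Lambda)^2
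 \min\bigl(\|QY_0Q'\|,\|QY_\delta Q'\|\bigr).
\]
Here $Y_\delta$ is either $\sigma_\delta(x)$ at a lattice point or
$\sigma_\delta(f)$, and $Y_0$ is its continuum counterpart. Moreover
$\|P_\Lambda\sigma(x)P_\Lambda\|\le C\Lambda^{1/8}$ for all $x$ and all
$\Lambda\ge1$.
\end{theorem}

\begin{remark}
The order of the multiplier is exact. By (\ref{g}), the quadratic part of
$\Psi(y_p,y_q)$ is $\delta^2(pq-2\omega_0(p)\omega_0(q))/12$. For $a=\{\pm p\}$ and
$b=\{\pm q\}$ this gives
\[
 \Theta(a,b)-\Theta(a,\emptyset)-\Theta(\emptyset,b)+\Theta(\emptyset,\emptyset)
 =\tfrac23\delta^2\omega_0(p)\omega_0(q)+O((\delta\Lambda)^4).
\]
No change in the normalization of the spin affects the left side.
\end{remark}

\section{Energy bounds for the spin operator}

Let $f$ be real and write $Y=\sigma_\delta(f)$. Then $\|Y\|\le C\delta^{-1/8}$. The
coefficient of each spin in $Y$ is $O(\delta^{7/8})$, and at most $2|r|+1$ spins
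fail to commute with $\Phi_{j,r}$. So (\ref{local}) gives
$\|[Y,[H_\delta,Y]]\|\le C\delta^{7/4}\delta^{-1}N\le C\delta^{-1/4}$. The sum rule
$2YH_\delta Y=[Y,[H_\delta,Y]]+Y^2H_\delta+H_\delta Y^2$ now yields
\begin{equation}\label{sumrule}
 \|(1+H_\delta)^{1/2}\sigma_\delta(f)P_E\|^2\le C\delta^{-1/4}E,\qquad
 1\le E\le c_0/\delta .
\end{equation}
This extends to complex $f$ by linearity.

It is convenient to measure lattice energies by
\[
 A_\delta=\frac2\delta\tanh\frac{\delta H_\delta}2,\qquad A_0=H .
\]
Let $Q_1=P_1$ and $Q_\Lambda=P_\Lambda-P_{\Lambda/2}$ for $\Lambda=2,4,8,\dots$. On
$\mathcal H_\delta$ we use these blocks as long as $\Lambda\le c_0/\delta$, and we
assign all the rest of $\mathcal H_\delta$ to the next dyadic $\Lambda$. On every
block $1+A_\delta\asymp\Lambda$. We claim that for all $\delta\ge0$ and all blocks
with $E\le\Lambda$,
\begin{equation}\label{blocks}
 \|Q_\Lambda\sigma_\delta(x)Q_E\|\le C\Lambda^{1/8},\qquad
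 \|Q_\Lambda\sigma_\delta(f)Q_E\|\le C\Lambda^{-3/8}E^{1/2}.
\end{equation}
Suppose first that $\delta\asymp1/\Lambda$, which includes the last block. The first
bound is then trivial. The second follows from (\ref{sumrule}), or from
$\|Y\|\le C\delta^{-1/8}$ if both blocks are the last one. In general,
Theorem~\ref{th:compare} shows that these norms are comparable for all spacings
$0\le\delta\le c_0/\Lambda$, and the claim follows.

Summing (\ref{blocks}) and its adjoint over the blocks gives
$\|\sigma_\delta(f)Q_E\|\le CE^{1/8}$ and
$\|(1-P_\Lambda)\sigma_\delta(f)Q_E\|\le C\Lambda^{-3/8}E^{1/2}$. For $E>\Lambda$
the second of these follows from the first. Summing over $E$ we find, for
$\delta\ge0$ and $1\le\Lambda\le c_0/\delta$,
\begin{align}
 \|\sigma_\delta(f)u\|&\le C\|(1+A_\delta)^{1/4}u\|,\label{rel}\\
 \|(1-P_\Lambda)\sigma_\delta(f)u\|&\le C\Lambda^{-3/8}\|(1+A_\delta)^{3/4}u\|.\label{tail}
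\end{align}
In particular, the matrix $\sigma(f)$ defines an operator on the domain of
$H^{1/4}$, with no smoothing in the vertical direction.

\section{The spin operator at high energy}

We now find the exact asymptotics behind (\ref{tail}). We begin on the lattice, at
energies of order $1/\delta$. Fix $E\ge1$, on which constants may depend until
(\ref{latlim}), and put
\[
 G_{jk}(t)=P_E\,s_je^{-tK}s_k\,P_E .
\]
By (\ref{blocks}), $\|Q_\Lambda s_kP_E\|^2\le C(\delta\Lambda)^{1/4}$, and
$K\ge\delta(c\Lambda-1)$ on the range of $Q_\Lambda$. Summing over the blocks gives
\begin{equation}\label{Gbound}
 \|G_{jk}(t)\|\le C(\Re t)^{-1/4},\qquad 0<\Re t\le N .
\end{equation}

Locality improves this to
\begin{equation}\label{Gprime}
 \|G_{jk}'(t)\|\le C(d+t)^{-5/4},\qquad d=d(j,k),\quad1\le t\le N/2 .
\end{equation}
To see this, let $R=cd$ with $c$ small. For $t\ge R/2$, apply Cauchy's estimate to
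(\ref{Gbound}) on a disc of radius $t/2$. For $t\le R/2$ consider the entire
functions
\[
 F_+(\zeta)=e^{\zeta K}G_{jk}(\zeta),\qquad F_-(\zeta)=G_{kj}(-\zeta)e^{-\zeta K}.
\]
Since $\|KP_E\|\le C/N$, they are bounded by $C|\Re\zeta|^{-1/4}$ on the right and
left halves, respectively, of the disc $|\zeta|\le R$. By (\ref{LR}) they differ by
$O(e^{-cd})$ on the vertical diameter. Add the Cauchy integrals of $F_+$ and $F_-$
around their half discs. The sum is $F_+(t)$, and only $F_+-F_-$ appears on the
diameter. The singularity $|\Re\zeta|^{-1/4}$ is integrable on the circle, so
$\|F_+(t)\|\le Cd^{-1/4}$ and $\|F_+'(t)\|\le Cd^{-5/4}$. As
$G_{jk}=e^{-tK}F_+$ and $\|KP_E\|\le C/d$, this proves (\ref{Gprime}).

Next, for fixed integers $r$ and $n\ge1$, and uniformly in $j$,
\begin{equation}\label{Glimit}
 G_{j+r,j}(n)\to G(r,n)P_E\qquad(\delta\to0).
\end{equation}
Indeed, let $\eta>0$. Since the critical Gibbs state is unique, there is a finite
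box in which the expected product of the spins at $(0,0)$ and $(r,n)$ differs from
$G(r,n)$ by less than $\eta$ for every boundary condition. This remains true for
$\beta$ near $\beta_c$. Let $l$ exceed the height of the box. By the Markov
property, each entry of $V^ls_{j+r}V^ns_jV^l$ in the spin basis is the corresponding
entry of $V^{2l+n}$ times a number within $\eta$ of $G(r,n)$. The matrix $V^{2l+n}$
has positive entries and norm 1, so
\[
 \|V^ls_{j+r}V^ns_jV^l-G(r,n)V^{2l+n}\|\le\eta .
\]
Since $V\to1$ on the range of $P_E$, (\ref{Glimit}) follows.

Let $\phi,\psi$ lie in the range of $P_E$, let $f,g$ be trigonometric polynomials,
and write $(f,g)=\int_{-L}^L\bar fg\,dx$. By (\ref{Gprime}), (\ref{Glimit}) and
dominated convergence we have, for $n\ge1$,
\begin{equation}\label{moments}
\begin{gathered}
 \delta^{-3/4}\jb{\sigma_\delta(f)\phi,V^n(1-V)\sigma_\delta(g)\psi}
 \to(f,g)\jb{\phi,\psi}\,\kappa_n,\\
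 \kappa_n=\mathcal C^{-2}\sum_{r\in\mathbf Z}\bigl(G(r,n)-G(r,n+1)\bigr).
\end{gathered}
\end{equation}
Let $u_\delta$ be a fixed linear combination of $\sigma_\delta(f)\phi$ and
$\sigma_\delta(g)\psi$. Take the spectral measure of $V$ in the vector $u_\delta$ and
multiply it by $\delta^{-3/4}\lambda(1-\lambda)$. By (\ref{moments}) these positive
measures on $0\le\lambda\le1$ have convergent moments, so they converge weakly. The
limit has no mass at either endpoint, because (\ref{sumrule}) and (\ref{blocks})
give, for fixed $y>0$ and small $\delta$,
\begin{equation}\label{tight}
 \delta^{-3/4}\jb{u_\delta,Ku_\delta}\le C,\qquad
 \delta^{-3/4}\jb{u_\delta,1_{K\le y}Ku_\delta}\le Cy^{1/4}.
\end{equation}
Putting $\lambda=e^{-y}$, we see that there is a unique positive measure $\nu$ on
$(0,\infty)$ with
\begin{equation}\label{nu}
 \int e^{-ny}(1-e^{-y})\,d\nu(y)=\kappa_n,\qquad n\ge1 .
\end{equation}
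It depends only on the critical function $G$. The first bound in (\ref{tight}) also
gives tightness at $y=\infty$. By polarization we conclude that
\begin{equation}\label{latlim}
 \delta^{-3/4}\jb{\sigma_\delta(f)\phi,1_{K>\eta}F(K)\sigma_\delta(g)\psi}
 =(f,g)\jb{\phi,\psi}\int_\eta^\infty F\,d\nu+o(1)
\end{equation}
whenever $\eta>0$ is not an atom of $\nu$ and $F$ is bounded and continuous on
$[\eta,\infty)$.

Write $\|u\|_*=\|(1+A_\delta)u\|$. If $\|u\|_*\le1$, then
$\|(1+A_\delta)^{3/4}(1-P_E)u\|\le CE^{-1/4}$. Together with (\ref{tail}), this shows
that (\ref{latlim}) holds uniformly over all $\phi,\psi\in\mathcal H_\delta$ with
$\|\phi\|_*,\|\psi\|_*\le1$.

We turn to the behavior of $\nu$ near 0. By (\ref{Gprime}) and (\ref{Glimit}),
$|G(r,1)-G(r,n)|\le Cn|r|^{-5/4}$. With (\ref{wu}) and dominated convergence this
gives
\[
 n^{-3/4}\sum_{k=1}^{n-1}\kappa_k\to\int_{\mathbf R}\bigl(|u|^{-1/4}-(1+u^2)^{-1/8}\bigr)du
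 =\frac13\int_{\mathbf R}(1+u^2)^{-9/8}du .
\]
The sequence $\kappa_n$ is decreasing by (\ref{nu}). Therefore
\[
 \kappa_n\sim\frac{2\sqrt\pi\,\Gamma(5/8)}{\Gamma(1/8)}\,n^{-1/4}
 =\rho\,\Gamma(1/4)\,n^{-1/4},\qquad
 \rho:=\frac{2^{7/4}\pi}{\Gamma(1/8)^2},
\]
where we used the duplication formula. Karamata's Tauberian theorem
\cite[XIII.5]{Fe} converts this into
$\int_0^\eta(1-e^{-y})\,d\nu\sim4\rho\,\eta^{1/4}$. An integration by parts gives
\begin{equation}\label{nuzero}
 \nu((\eta,\infty))\sim\tfrac43\rho\,\eta^{-3/4}\qquad(\eta\to0).
\end{equation}

Finally we carry this over to the continuum. Let $\phi,\psi$ again have finite
energy, fix $b>1$ and a small $\eta$, and put $Q=P_{b\Lambda}-P_\Lambda$. As
$\Lambda\to\infty$ choose $\delta$ with $\delta\Lambda\to\eta$.
Theorem~\ref{th:compare} and (\ref{tail}) give
$\Lambda^{3/8}\|Q(u_\delta-u_0)\|\le C(b\eta)^2$. By (\ref{Ecomp}), $Q$ lies between
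two spectral projections of $K$ for intervals whose ends are
$\eta(1+O(b^2\eta^2))$ and $b\eta(1+O(b^2\eta^2))$. Apply (\ref{latlim}) to these two
projections, and then let $\eta\to0$ using (\ref{nuzero}). After polarization the
result is
\[
 \Lambda^{3/4}\jb{\sigma(f)\phi,Q\sigma(g)\psi}\to
 \tfrac43\rho\,(1-b^{-3/4})(f,g)\jb{\phi,\psi}.
\]
The bound (\ref{tail}) lets us send $b\to\infty$, and it removes the restriction to
finite energy as before. A further integration by parts inserts a negative power of
$H$.

\begin{theorem}\label{th:tail}
For every $k\ge0$, uniformly for $\phi,\psi$ in bounded subsets of the domain of $H$
with its graph norm,
\[
 \lim_{\Lambda\to\infty}\Lambda^{k+3/4}
 \jb{\sigma(f)\phi,(1-P_\Lambda)H^{-k}\sigma(g)\psi}
 =\frac{\rho}{k+3/4}\,(f,g)\jb{\phi,\psi}.
\]
In particular, if $f$ and $\psi$ are nonzero, then $\sigma(f)\psi$ is in the domain
of $H^a$, $a\ge0$, exactly when $a<3/8$.
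\end{theorem}

\section{The truncated spin matrix in a magnetic field}

Fix a real trigonometric polynomial $h$, for instance a constant, and put
\[
 B_\delta=A_\delta-\sigma_\delta(h),\qquad H(h)=B_0=H-\sigma(h).
\]
By (\ref{rel}) and the Kato--Rellich theorem, $H(h)$ is self-adjoint on the domain of
$H$, is bounded below, and has compact resolvent. We write
$\lambda_0(B)\le\lambda_1(B)\le\cdots$ for the eigenvalues of an operator $B$, and
$E_k=\lambda_k(H(h))$.

The following variational argument applies for every $\delta\ge0$, so we abbreviate
$A_\delta$, $B_\delta$, $\sigma_\delta(h)$ to $A$, $B$, $Y$. Let $\Lambda$ be large,
with $4\Lambda\le c_0/\delta$, and let $\Pi$ be a coordinate projection with
$P_{\Lambda/2}\le\Pi\le P_{2\Lambda}$. Write $B^\Pi$ for the compression of $B$ to the
range of $\Pi$, and put
\[
 T(u,u')=\jb{Yu,(1-\Pi)A^{-1}Yu'}.
\]
Suppose that $|T(u,u')-t\jb{u,u'}|\le t'\|u\|_*\|u'\|_*$, where
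$|t|+t'\le C\Lambda^{-7/4}$. We claim that
\begin{equation}\label{ritz}
 |\lambda_k(B^\Pi)-\lambda_k(B)-t|\le C(t'+\Lambda^{-5/2}).
\end{equation}

By (\ref{rel}) and the min--max principle, the first $k+1$ eigenvalues of $B$ and of
$B^\Pi$ are bounded, and their unit eigenvectors satisfy $\|\cdot\|_*\le C$. Let
$\psi_0,\dots,\psi_k$ be orthonormal eigenvectors of $B$, with eigenvalues
$\lambda_j=\lambda_j(B)$. Their tails are
\begin{equation}\label{rj}
 r_j=(1-\Pi)\psi_j=(A-\lambda_j)^{-1}(1-\Pi)Y\psi_j .
\end{equation}
From (\ref{tail}) and (\ref{rel}),
\begin{equation}\label{rbounds}
 \|Ar_j\|\le C\Lambda^{-3/8},\qquad\|r_j\|\le C\Lambda^{-11/8},\qquad
 |\jb{r_i,Yr_j}|\le C\Lambda^{-11/8}\Lambda^{-9/8}.
\end{equation}
The vectors $\Pi\psi_j$ are thus orthonormal up to $O(\Lambda^{-11/4})$, and
\[
 \jb{\Pi\psi_i,B\Pi\psi_j}=\lambda_j\delta_{ij}-(\lambda_i+\lambda_j)\jb{r_i,r_j}
 +\jb{r_i,Br_j}=\lambda_j\delta_{ij}+T(\psi_i,\psi_j)+O(\Lambda^{-5/2}).
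\]
Using them as trial vectors for $B^\Pi$ gives one half of (\ref{ritz}).

For the other half let $\phi_0,\dots,\phi_k$ be orthonormal eigenvectors of $B^\Pi$,
and put $\tilde r_j=A^{-1}(1-\Pi)Y\phi_j$. These vectors also satisfy
(\ref{rbounds}), and
\[
 \jb{\phi_i+\tilde r_i,B(\phi_j+\tilde r_j)}
 =\lambda_j(B^\Pi)\delta_{ij}-T(\phi_i,\phi_j)-\jb{\tilde r_i,Y\tilde r_j}.
\]
Using $\phi_j+\tilde r_j$ as trial vectors for $B$ completes the proof of
(\ref{ritz}).

Now take $\delta=0$, and suppose that
\begin{equation}\label{cutoff}
 P_{(1-o(1))\Lambda}\le\Pi\le P_{(1+o(1))\Lambda}.
\end{equation}
Besides $\Pi=P_\Lambda$, this covers the level cutoff $\sum_{p\in a}|p|\le\Lambda$ of
\cite{FZ}, since the states concerned have $O(\sqrt\Lambda)$ particles. By
monotonicity and polarization, Theorem~\ref{th:tail} holds with $\Pi$ in place of
$P_\Lambda$. So (\ref{ritz}) applies with $t=\frac47\rho(h,h)\Lambda^{-7/4}$ and
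$t'=o(\Lambda^{-7/4})$. We write $E_k^{[\Lambda]}=\lambda_k(B^\Pi)$.

We can follow the eigenvectors as well. Let $E_k$ be simple, and fix the phase of
$\phi_k$ by $\jb{\phi_k,\psi_k}\ge0$. We have $(B^\Pi-E_k)\Pi\psi_k=\Pi Yr_k$. For $u$
in the range of $\Pi$, (\ref{rj}) gives
$\jb{u,Yr_k}=t\jb{u,\psi_k}+o(\Lambda^{-7/4})\|u\|_*$. Hence, by (\ref{ritz}),
\[
 \jb{u,(B^\Pi-E_k^{[\Lambda]})\Pi\psi_k}=o(\Lambda^{-7/4})\|u\|_* .
\]
Let $z$ be the component of $\Pi\psi_k$ orthogonal to $\phi_k$, and take for $u$ the
solution of $(B^\Pi-E_k^{[\Lambda]})u=z$ orthogonal to $\phi_k$. The other eigenvalues
of $B^\Pi$ stay away from $E_k$, so $\|u\|_*\le C\|z\|$. Thus
$\|z\|=o(\Lambda^{-7/4})$, and therefore $\|\phi_k-\Pi\psi_k\|=o(\Lambda^{-7/4})$. If
$E_j$ is simple too, then (\ref{rel}) and (\ref{rbounds}) give
\[
 \jb{\phi_j,\sigma(f)\phi_k}=\jb{\psi_j,\sigma(f)\psi_k}-\jb{r_j,\sigma(f)\psi_k}
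 -\jb{\sigma(\bar f)\psi_j,r_k}+o(\Lambda^{-7/4}).
\]
The last two inner products, and also $\|r_k\|^2$, are evaluated by (\ref{rj}) and
Theorem~\ref{th:tail}. We collect the results.

\begin{theorem}\label{th:trunc}
For every real $m$, every real trigonometric polynomial $h$, every $k$ and every
cutoff satisfying (\ref{cutoff}),
\[
 E_k^{[\Lambda]}=E_k+\tfrac47\rho\,(h,h)\,\Lambda^{-7/4}+o(\Lambda^{-7/4}),\qquad
 \rho=\frac{2^{7/4}\pi}{\Gamma(1/8)^2}.
\]
If $E_j$ and $E_k$ are simple, then the truncated eigenvectors and the truncated spin
matrix in the field satisfy
\begin{align*}
 \|\phi_k-\psi_k\|^2&=\tfrac4{11}\rho\,(h,h)\,\Lambda^{-11/4}+o(\Lambda^{-11/4}),\\
 \jb{\phi_j,\sigma(f)\phi_k}&=\jb{\psi_j,\sigma(f)\psi_k}
  -\tfrac87\rho\,(h,f)\,\delta_{jk}\,\Lambda^{-7/4}+o(\Lambda^{-7/4}).
\end{align*}
\end{theorem}

\section{The lattice transfer matrix in a magnetic field}

Give each spin $s$ in column $j$ the additional Boltzmann weight
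$\exp(\delta^2Z_\delta^{-1}h(j\delta)\,s)$. This is a magnetic field of order
$\delta^{15/8}$. With the same scalar normalization as for $V$, the transfer matrix is
\[
 V_h=WVW,\qquad W=\exp(\delta\sigma_\delta(h)/2).
\]
Write its eigenvalues as $e^{-\delta E_k^\delta}$, with
$E_0^\delta\le E_1^\delta\le\cdots$. We continue to write $Y=\sigma_\delta(h)$.

The first step is to replace $V_h$ by $B_\delta$. The number of levels $E_k^\delta$
below a real number $E$ is the number of positive eigenvalues of $V_h-e^{-\delta E}$.
By congruence it is also the number of positive eigenvalues of $V-e^{-\delta(E+Y)}$.
For positive definite $U$ and $U'$, simultaneous diagonalization shows that $U-U'$ and
$U'^{-1}-U^{-1}$ have the same signature. Take $U=1+V$ and $U'=1+e^{-\delta(E+Y)}$, and
use $2(1+e^{-y})^{-1}=1+\tanh(y/2)$. The number of levels below $E$ is then the number
of negative eigenvalues of
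\[
 A_\delta-\frac2\delta\tanh\frac{\delta(E+Y)}2=B_\delta-E+\mathcal R .
\]
For bounded $E$, the estimates $\|Y\|\le C\delta^{-1/8}$ and (\ref{rel}) give
\[
 \pm\mathcal R\le\delta^2|E+Y|^3\le C\delta^{15/8}(1+Y^2)\le C\delta^{15/8}(C+B_\delta).
\]
By the min--max principle,
\begin{equation}\label{step1}
 E_k^\delta=\lambda_k(B_\delta)+O(\delta^{15/8}).
\end{equation}

Next we cut off both theories at a small fraction of the lattice scale. Fix a small
$\eta>0$ that is not an atom of $\nu$, and put $\Lambda=\eta/\delta$ and
$\Pi=1_{K\le\eta}$. In what follows $o(1)$ refers to $\delta\to0$ at fixed $\eta$, and
the constants in $O(\cdot)$ do not depend on $\eta$. On the range of $1-\Pi$ we have
$A_\delta^{-1}=\frac\delta2\coth(K/2)$. So (\ref{latlim}) and (\ref{ritz}) give
\begin{equation}\label{step2}
 \lambda_k(B_\delta^\Pi)-\lambda_k(B_\delta)=\delta^{7/4}
 \Bigl(\frac{(h,h)}2\int_\eta^\infty\coth\frac y2\,d\nu(y)+o(1)\Bigr).
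\end{equation}
By (\ref{Ecomp}), $\Pi$ lies between the projections $P_{(1\pm C\eta^2)\Lambda}$. The
eigenvalues of a compression decrease as the subspace grows, so
Theorem~\ref{th:trunc} gives
\begin{equation}\label{step3}
 \lambda_k(B_0^\Pi)-E_k=\delta^{7/4}
 \Bigl(\tfrac47\rho\,(h,h)\,\eta^{-7/4}+O(\eta^{1/4})+o(1)\Bigr).
\end{equation}

It remains to compare the two compressions. Let $u$ be a unit vector in the span of
the first $k+1$ eigenvectors of either one. The eigenvalue equation and (\ref{tail})
give $\|Q_Eu\|\le CE^{-11/8}$ for all dyadic $E$. By (\ref{Ecomp}) we have
$|A_\delta-H|\le C\delta^2(1+H)^3$ on the range of $\Pi$. We estimate the spin terms by
Theorem~\ref{th:compare} and (\ref{blocks}). With sums over dyadic values,
\begin{align*}
 |\jb{u,(B_\delta-B_0)u}|&\le C\sum_{E\le4\Lambda}\delta^2E^{3}E^{-11/4}
 +C\sum_{E'\le E\le4\Lambda}(\delta E)^2E^{-3/8}E'^{1/2}(EE')^{-11/8}\\
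 &\le C\delta^2\Lambda^{1/4}.
\end{align*}
The min--max principle, applied in both directions, gives
\begin{equation}\label{step4}
 \lambda_k(B_\delta^\Pi)-\lambda_k(B_0^\Pi)=\delta^{7/4}\,O(\eta^{1/4}).
\end{equation}

Define
\[
 \chi(\eta)=\int_{(\eta,\infty)}\coth\frac y2\,d\nu(y)-\frac87\rho\,\eta^{-7/4}.
\]
By (\ref{step1})--(\ref{step4}), the upper and lower limits of
$\delta^{-7/4}(E_k^\delta-E_k)$ are both within $C\eta^{1/4}$ of
$-\frac12(h,h)\chi(\eta)$. These limits do not depend on $\eta$, so they are finite and
equal. Taking $h=1$ shows that $\chi(\eta)$ converges as $\eta\to0$. The atoms of $\nu$
may be included in this limit, since $\chi(\eta)$ is right continuous. This completes
the proof of our main result.

\begin{theorem}\label{th:main}
Let $\nu$ be the measure determined by the critical two point function through
(\ref{moments}) and (\ref{nu}). The limit $\chi=\lim_{\eta\to0}\chi(\eta)$ exists. For
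every $L>0$, every real $m$, every real trigonometric polynomial $h$ and every $k$, the
levels of the lattice transfer matrix $V_h$ and the eigenvalues of $H-\sigma(h)$ satisfy
\[
 E_k^\delta=E_k-\frac\chi2\,\delta^{7/4}\int_{-L}^Lh(x)^2\,dx+o(\delta^{7/4}).
\]
In particular every gap $E_k^\delta-E_0^\delta$ converges to $E_k-E_0$ with error
$o(\delta^{7/4})$.
\end{theorem}

\begin{remark}
Since $\coth(y/2)=\sum_{n\in\mathbf Z}e^{-|n|y}$, the number $\mathcal C^2\chi$ is a
finite part of the divergent sum $\sum_zG(z)$. Scaling theory suggests that it equals
the constant term $-0.104133\ldots$ in the expansion of the susceptibility at $T_c$
\cite[Appendix C]{CHPV}. We have not proved this identification, nor that $\chi\ne0$,
and we use neither.
\end{remark}

\section{Correlations on the torus}

Consider the torus $[-L,L]\times[-M,M]$ with spins at lattice points in distinct rows.
Let $x_1,\dots,x_n$ be their horizontal coordinates and $t_1,\dots,t_n$ the successive
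vertical distances, so that $\sum t_i=2M$. We keep the $t_i$ in a compact subset of
$(0,\infty)$. The scaled lattice correlation and its continuum counterpart are
\[
 \mathcal G_\delta=\frac{\Tr\prod_i\sigma_\delta(x_i)V_h^{t_i/\delta}}{\Tr V_h^{2M/\delta}},
 \qquad
 \mathcal G_0=\frac{\Tr\prod_i\sigma(x_i)e^{-t_iH(h)}}{\Tr e^{-2MH(h)}} .
\]
Here $\sigma(x)$ is understood as a form on the domain of $H^{1/2}$, which
(\ref{blocks}) permits. Lattice operators are extended by zero to $\mathcal H$.

First let $h=0$, and put $E=1+\mathcal E_0(a)+\mathcal E_0(b)$. The $(a,b)$ entries of
$\sigma_\delta(x)$ and $\sigma(x)$ are $O(E^{1/8})$. Their difference is
$O(\delta^2E^{17/8})$, by Theorem~\ref{th:compare} if $E\le c_0/\delta$ and trivially
otherwise. By (\ref{Ecomp}), the diagonal entries of $V^{t/\delta}$ and $e^{-tH}$ are
$O(e^{-c\mathcal E_0(a)})$ and differ by $O(\delta^2e^{-c\mathcal E_0(a)})$. Since
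$\Tr e^{-cH}<\infty$ for all $c>0$, the sums over states converge absolutely, and
$\mathcal G_\delta=\mathcal G_0+O(\delta^2)$.

For general $h$ take $\lambda$ large, and put
$J_\delta=(\delta^{-1}(1-V)+\lambda)^{-1/2}$ and $J_0=(H+\lambda)^{-1/2}$. On the block
$Q_\Lambda$ we have $J_\delta\asymp\Lambda^{-1/2}$. By (\ref{blocks}) and the convergence
of each block, $J_\delta$, $J_\delta\sigma_\delta(x)J_\delta$ and $J_\delta YJ_\delta$
converge in norm. By (\ref{rel}) the last of these has norm at most $\frac12$ when
$\lambda$ is large. Since $W=1+O(\delta^{7/8})$ and $W^{-2}=1-\delta Y+O(\delta^{7/4})$,
\begin{equation}\label{res}
 \delta^{-1}(1-V_h)+\lambda=W\bigl(J_\delta^{-2}-Y+O(\delta^{3/4})\bigr)W .
\end{equation}
Let $R_\delta$ be the inverse of the left side. It follows that
$R_\delta\to R_0=(H(h)+\lambda)^{-1}$ and
$R_\delta\sigma_\delta(x)R_\delta\to R_0\sigma(x)R_0$ in norm.

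To pass to traces we use the bound $E_k^\delta\ge c\lambda_k(H_\delta)-C$, with constants
independent of $k$. When $\delta\lambda_k(H_\delta)\le1$ it follows from (\ref{res}) and
the min--max principle. Otherwise it follows from
$|E_k^\delta-\lambda_k(H_\delta)|\le\|Y\|\le C\delta^{-1/8}$. By (\ref{Ecomp}), the high
levels therefore contribute uniformly little to the traces of $V_h^{t/\delta}$ and
$R_\delta^{-2}V_h^{t/\delta}$. The low spectral projections converge in norm and have
finite rank. So both operators converge in trace norm. The numerator of
$\mathcal G_\delta$ is the trace of a product of factors
$R_\delta\sigma_\delta(x_i)R_\delta$ and $R_\delta^{-2}V_h^{t_i/\delta}$, and we obtain our
last result.

\begin{theorem}\label{th:corr}
For every real $m$ and every real trigonometric polynomial $h$, the powers $V_h^{n}$
converge to $e^{-tH(h)}$ in trace norm when $\delta\to0$ and $n\delta\to t>0$. The scaled
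spin correlations on the torus, at points converging to points of distinct heights,
converge to $\mathcal G_0$. When $h=0$ they differ by $O(\delta^2)$ from $\mathcal G_0$
evaluated at the same points, and $\mathcal G_0$ is a ratio of absolutely convergent sums
built from the entries (\ref{ff}) with $\delta=0$.
\end{theorem}

\end{document}
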